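# Double-null dynamics in any dimension: the characteristic initial-value problem with square-integrable shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariant double-null equations are used to solve the vacuum characteristic initial-value problem, for large data without symmetry, in every spacetime dimension $n+2\ge4$. The thickness of the region of existence is controlled by $k\ge n/2+1$ angular derivatives of the connection coefficients, and the shears need only be square-integrable along the generators. The norm of the data is propagated without loss of derivatives, and the solution depends Hölder-continuously on the data in a weaker norm. In four dimensions this lowers the requirement of Luk and Rodnianski from three angular derivatives to two. In every even dimension no smaller integer $k$ will do.

## 1. Introduction

Sachs [1] identified the free data for gravity on two intersecting lightlike hypersurfaces: a conformal metric on each, and a few fields on their intersection. Brady, Droz, Israel and Morsink (BDIM) [2] put the field equations in a compact form, covariant on the 2-surfaces of a double-null foliation. They then argued formally that these data determine a vacuum spacetime. Their argument supplies no estimates, so it does not say how far the solution extends or how rough the data may be.

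For smooth data, Rendall [3] proved existence near the intersection. Luk, and then Cabet, Chruściel and Tagne Wafo [4], obtained a neighbourhood of both hypersurfaces. That theorem is now known in all dimensions [5, 6].

The closest earlier work is that of Luk and Rodnianski [7, 8]. In four dimensions they allow shears that are merely square-integrable along the generators, so that colliding impulsive waves are included. They use three angular derivatives of the connection coefficients and two of the curvature. In [9] their theorem is stated for metric data with five angular derivatives in $L^2$. The four-dimensional results in [10] use fewer angular derivatives. However, they require the derivative of the shear along the generators to be in $L^2$, and this excludes impulsive waves.

We prove a theorem of the Luk–Rodnianski type for sections of any dimension $n\geq2$, using $k\ge n/2+1$ angular derivatives. To our knowledge no such theorem was available for $n>2$. For $n=2$ it saves one derivative, and for even $n$ the integer $k=n/2+1$ is optimal.

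Several ingredients are borrowed. Replacing the Weyl tensor by renormalized, intrinsic curvatures is an idea of [7, 8, 11]. The principal part of our hyperbolic system is that of one of the higher-dimensional Bianchi systems in [6]. The variables $\mu_A$ and $\rho_A$ below are modelled on those of [12], and a logarithmic loss is handled in the manner of Yudovich [13]. The saving comes from an energy estimate that is *linear* in the highest derivatives. Its coefficients are recovered from the same energy by a trace inequality, so no derivative has to be held in reserve.

There are two limitations. For odd $n$ the value $k=(n+1)/2$ is left undecided. For rough data, uniqueness is proved among limits of smooth solutions, not among all weak solutions.

The plan is as follows. Sec. 2 records the field equations and Sec. 3 states the results. Secs. 4–6 derive the energy estimate. Existence is proved in Sec. 7, stability in Sec. 8 and optimality in Sec. 9. The Appendix derives the field equations for general $n$.

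## 2. $(2+n)$-split of the metric and field equations

Let $S$ be a closed manifold of dimension $n\ge2$, with a fixed smooth reference metric $\hat g$. We consider metrics

$$
ds^2=-2e^\lambda du\,dv+g_{ab}(d\theta^a+s^adv)(d\theta^b+s^bdv),\qquad s^a|_{u=0}=0. \tag{1}
$$

The lightlike normals to the sections $u,v=\text{const}$ are $\ell_0=\partial_u$ and $\ell_1=\partial_v-s^a\partial_a$.

**Notation.** We put $(u^0,u^1)=(u,v)$. The label $A$ takes the values $0,1$ and is not summed, and $A'=1-A$. The connection $\nabla$, the curvatures $\mathrm{Rm}$, $R_{ab}$, $R$, and all norms and volume elements belong to $g_{ab}$. Our convention is $R_{ab}=R^c{}_{acb}$. The symbol $T*U$ denotes a linear combination of $g$-contractions of $T\otimes U$. Constant coefficients and contractions are suppressed in schematic equations.

The normal derivatives of a tensor on $S$ are $D_0=\partial_u$ and $D_1=\partial_v-\mathcal L_s$. Define

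$$
K_{Aab}=\tfrac12D_Ag_{ab},\quad \tau_A=\operatorname{tr}K_A,\quad \kappa_A=D_A\lambda,\quad \omega^a=\partial_us^a,
$$

$$
\eta_{0a}=\tfrac12(\nabla_a\lambda+e^{-\lambda}\omega_a),\qquad \eta_{1a}=\tfrac12(\nabla_a\lambda-e^{-\lambda}\omega_a).
$$

We abbreviate $\Psi_A=(K_A,\kappa_A)$ and $\eta=(\eta_0,\eta_1)$. We also need the differentiated quantities

$$
\begin{aligned}
B_{Aabc}&=\nabla_aK_{Abc}-\nabla_bK_{Aac},& h_{Aa}&=g^{bc}B_{Abac}=\nabla^bK_{Aab}-\nabla_a\tau_A,\\
F_{Aab}&=\nabla_a\eta_{Ab}-\nabla_b\eta_{Aa},& \mu_A&=\operatorname{div}\eta_A-\tfrac12R,\qquad \rho_A=\Delta\kappa_A-2\operatorname{div}h_A .
\end{aligned}
$$

Since $\eta_0+\eta_1=d\lambda$, we have $F_1=-F_0$.

The vacuum equations are

$$
D_A\tau_A=\kappa_A\tau_A-|K_A|^2, \tag{2}
$$

$$
D_A\eta_A=h_A+\tau_A\eta_{A'}, \tag{3}
$$

$$
D_{A'}K_{Aab}=e^\lambda\big(\nabla_{(a}\eta_{Ab)}+\eta_{Aa}\eta_{Ab}-\tfrac12R_{ab}\big)+2K_{0(a}{}^cK_{1b)c}-\tfrac12(\tau_0K_{1ab}+\tau_1K_{0ab}), \tag{4}
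$$

$$
D_{A'}\kappa_A=e^\lambda\big(\tfrac12R+2\eta_0\cdot\eta_1-|\eta_{A'}|^2\big)+\tau_0\tau_1-K_0\cdot K_1 . \tag{5}
$$

For $n=2$ they are a rearrangement of equations (27)–(29) of [2]. The trace of (4) is

$$
D_{A'}\tau_A=e^\lambda(\mu_A+|\eta_A|^2)-\tau_0\tau_1. \tag{6}
$$

We shall constantly use the identities

$$
[D_1,D_0]=\mathcal L_\omega,\qquad D_A\Gamma^c_{ab}=\nabla_aK_{Ab}{}^c+\nabla_bK_{Aa}{}^c-\nabla^cK_{Aab}, \tag{7}
$$

$$
[D_A,\nabla^j]T=\sum_{i=1}^j\nabla^iK_A*\nabla^{j-i}T,\qquad \partial_A\!\int_Sf=\int_S(D_Af+\tau_Af). \tag{8}
$$

## 3. Characteristic initial-value problem: the results

The initial hypersurfaces are $\Sigma^0=\{u=0,\ 0\le v\le I\}$ and $\Sigma^1=\{v=0,\ 0\le u\le I\}$. They meet in $S_0$.

A *data set* consists of $g_{ab}$ and $\lambda$ on $\Sigma^0\cup\Sigma^1$, obeying (2) along the generators, together with $\omega^a$ on $S_0$. The ordinary differential equations (3) and (6), with $\eta_0+\eta_1=d\lambda$, then fix $\eta$, $\tau_0$ and $\tau_1$ on both hypersurfaces.

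Let $\|\cdot\|_m$ and $\|\cdot\|_{m,p}$ be the $H^m$ and $W^{m,p}$ norms on a section. At order $m$ put

$$
X_A=\|\Psi_A\|_m,\qquad W=\|\eta\|_m+\|\mathrm{Rm}\|_{m-1},
$$

$$
Y^2=\sum_A\big(\|\tau_A\|_m^2+\|\mu_A\|_{m-1}^2\big)+\|\eta\|_{m-1}^2+\|\mathrm{Rm}\|_{m-2}^2 ,
$$

omitting the last term if $m=1$. Our energy is

$$
\mathcal E_m(u,v)=\int_0^u(X_0^2+W^2)(u',v)\,du'+\int_0^v(X_1^2+W^2)(u,v')\,dv'+Y^2(u,v). \tag{9}
$$

Its supremum over $\Sigma^0\cup\Sigma^1$ depends only on the data, and we call it $\mathcal N_m$. It contains no derivative of a shear along a generator.

**Theorem 1.** *Let $k\ge n/2+1$ be an integer and let $I,N>0$. There are $\varepsilon,C>0$, depending only on $(S,\hat g),k,I,N$, with the following property. Every smooth data set with*

$$
\mathcal N_k\le N,\qquad |\lambda|\le N,\qquad e^{-N}\hat g\le g\le e^N\hat g\quad\text{on }\Sigma^0\cup\Sigma^1 \tag{10}
$$

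*has a unique smooth vacuum development of the form (1) on $[0,I]\times[0,\varepsilon]\times S$. On this slab,*

$$
\mathcal E_k\le C\mathcal N_k,\qquad |\lambda|\le N+1 .
$$

The equations and norms are symmetric in the two null directions, so the same holds on $[0,\varepsilon]\times[0,I]\times S$.

To compare two solutions, write $\delta$ for their difference and put

$$
\bar X_A=\|\delta K_A\|_1+\|\delta\kappa_A\|_0,\qquad \bar W=\|\delta\eta\|_1+\|\delta\mathrm{Rm}\|_0,
$$

$$
\bar Y^2=\|\delta g\|_1^2+\|\delta s\|_1^2+\|\delta\lambda\|_0^2+\sum_A\big(\|\delta\eta_A\|_0^2+\|\delta(e^{-\lambda}\tau_A)\|_1^2+\|\delta\mu_A\|_0^2\big).
$$

Let $\bar{\mathcal E}$ be the expression (9) formed from the barred quantities, and let $\bar{\mathcal N}$ be its supremum over $\Sigma^0\cup\Sigma^1$. The norms may be taken with either solution's metric or with $\hat g$; Sec. 8 shows that these choices are equivalent.

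**Theorem 2.** *Suppose two smooth data sets satisfy (10) and $\|g|_{S_0}\|_{H^k(\hat g)}\le N$. Then for every $\sigma\in(0,1)$ their developments satisfy $\bar{\mathcal E}\le C_\sigma\bar{\mathcal N}^{\,\sigma}$ on the slab.*

The solution map therefore extends to rough data. We state this for the free data of [1, 2]. Take $\lambda=0$ on $\Sigma^0\cup\Sigma^1$ and write $g=\Omega^2\tilde g$, where $\tilde g$ has the volume element of $\hat g$. With a dot for the derivative along the generators, (2) becomes

$$
n\ddot\Omega+\tfrac14|\dot{\tilde g}|_{\tilde g}^2\,\Omega=0,\qquad \tau=n\dot\Omega/\Omega. \tag{11}
$$

**Corollary.** *Prescribe metrics $\tilde g\in H^1([0,I];H^{k+2})$ on $\Sigma^0$ and $\Sigma^1$, agreeing on $S_0$. On $S_0$ prescribe $\Omega,\tau_0,\tau_1\in H^{k+2}$ and $\omega\in H^{k+1}$. Suppose the solutions of (11) stay positive. Then on some slab $[0,I]\times[0,\varepsilon]\times S$ there is a metric (1) of class $C^0\cap H^1$ which attains $g,\lambda,s$ on $\Sigma^0\cup\Sigma^1$ and is vacuum in the sense of distributions. It is the limit of the developments of any smooth data converging to the given data in these spaces.*

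Both shears may have jumps, so the corollary includes colliding impulsive waves in every dimension.

**Theorem 3.** *If $1\le k\le n/2$, the statement of Theorem 1 is false, even for arbitrarily small $\mathcal N_k$.*

## 4. Second-order equations

Let $\Phi_i$ stand for $\nabla^i\eta$ or, when $i\geq1$, for $\nabla^{i-1}\mathrm{Rm}$. For $j\ge-1$, let $P_j$ denote any sum of terms

$$
e^\lambda\,\Phi_{i_1}*\dots*\Phi_{i_q}\quad\Big(q\ge2,\ \sum i_\cdot=j+3-q\Big),\qquad \nabla^i\Psi_0*\nabla^{i'}\Psi_1\quad(i+i'=j+1).
$$

For given $A$, let $Q_j$ denote any sum of terms $\nabla^i\Psi_A*\Phi_{i'}$ with $i+i'=j+1$. Because $d\lambda=\eta_0+\eta_1$, differentiation turns $P_j$ into $P_{j+1}$ and $Q_j$ into $Q_{j+1}$.

Equations (3)–(5) and (7), with $D_A\eta_{A'}=d\kappa_A-D_A\eta_A$, give the schematic system

$$
\begin{aligned}
D_A\eta&=\nabla\Psi_A+\Psi_A*\eta,\qquad D_A\mathrm{Rm}=\nabla^2K_A+K_A*\mathrm{Rm},\\
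D_{A'}\Psi_A&=e^\lambda(\Phi_1+\eta*\eta)+\Psi_0*\Psi_1 .
\end{aligned} \tag{12}
$$

Each of these loses a derivative if used as a transport equation. The following system does not:

$$
D_{A'}B_{Aabc}=\tfrac12e^\lambda(\nabla_cF_{Aab}-\nabla^dR_{dcab})+P_0, \tag{13}
$$

$$
D_AF_{Aab}=\nabla^cB_{Aabc}+Q_0, \tag{14}
$$

$$
D_AR_{dcab}=\nabla_cB_{Aabd}-\nabla_dB_{Aabc}+Q_0, \tag{15}
$$

$$
D_A\mu_A=Q_0, \tag{16}
$$

$$
D_{A'}\rho_A=P_1. \tag{17}
$$

To obtain (13), take the curl of (4) and use

$$
\nabla_a\nabla_{(b}\eta_{c)}-\nabla_b\nabla_{(a}\eta_{c)}=\tfrac12\nabla_cF_{ab}+\mathrm{Rm}*\eta,\qquad \nabla_aR_{bc}-\nabla_bR_{ac}=\nabla^dR_{dcab}.
$$

Equation (14) is the exterior derivative of (3), in which $d\tau_A$ drops out. For (15), insert (7) in

$$
D_AR^d{}_{cab}=\nabla_aD_A\Gamma^d_{bc}-\nabla_bD_A\Gamma^d_{ac}
$$

and commute derivatives. The double trace of (15) is $D_AR=2\operatorname{div}h_A+Q_0$, while (3) gives $D_A\operatorname{div}\eta_A=\operatorname{div}h_A+Q_0$. This proves (16). These derivations also show that $\kappa_0$ and $\kappa_1$ do not occur in (13)–(16).

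For (17), the trace of (13) and the gradient of (5) are

$$
D_{A'}h_{Aa}=\tfrac12e^\lambda\big(\nabla^bF_{Aba}+\tfrac12\nabla_aR\big)+P_0,\qquad D_{A'}\nabla_a\kappa_A=\tfrac12e^\lambda\nabla_aR+P_0 .
$$

Hence $D_{A'}(\nabla_a\kappa_A-2h_{Aa})=-e^\lambda\nabla^bF_{Aba}+P_0$. Now take the divergence and use $\nabla^a\nabla^bF_{Aba}=0$.

## 5. Inequalities on the sections

In this section and the next we consider a smooth solution on $[0,I]\times[0,v_*]\times S$, with $v_*\le I$. We assume that each section is $\Lambda$-bi-Lipschitz diffeomorphic to $(S,\hat g)$.

The first-order Sobolev, Morrey and Gagliardo–Nirenberg inequalities for functions then hold with constants depending only on $\Lambda$ and $\hat g$. Since $|d|T||\le|\nabla T|$, they extend to tensors, and iteration gives the higher Sobolev embeddings. No curvature bound is involved.

Fix $p>2$ by

$$
\frac1p=\frac12-\frac1{3n},
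$$

and let $l\ge n/2$ be an integer. Then $lp>n$, so $W^{l,p}\subset L^\infty$. Define

$$
\alpha_A(u^A)=\sup_{u^{A'}}\big(\|\Psi_A\|_{l,p}+\|\Psi_A\|_{L^\infty}\big),
$$

$$
Z_l=\|\alpha_0\|_{L^2}+\|\alpha_1\|_{L^2}+\sup_{u,v}\big(\|\lambda\|_{L^\infty}+\|\eta\|_{l,p}+\|\mathrm{Rm}\|_{l-1,p}\big).
$$

Unless stated otherwise, constants in $\lesssim$ depend on $\Lambda$, $I$, the orders involved and an upper bound for $Z_l$.

**Products.** The Sobolev and Hölder inequalities give, for non-negative integers,

$$
\|T*U\|_0\lesssim\|T\|_a\|U\|_{b,p}\qquad(a+b\ge n/2), \tag{18}
$$

$$
\|T*U\|_{l-i-i',p}\lesssim\|T\|_{l-i,p}\|U\|_{l-i',p}\qquad(i+i'\le l). \tag{19}
$$

Equality $a+b=n/2$ is permitted in (18) because $p>2$. We claim that, for $2\le m\le l+2$ and $-1\le j\le m-1$,

$$
\|P_j\|_0\lesssim W+\alpha_0X_1+\alpha_1X_0,\qquad \|Q_j\|_0\lesssim X_A+\alpha_AW. \tag{20}
$$

Consider a product of two factors of orders $i\ge i'$, with $i+i'\le m$. Then $i'\le\lfloor m/2\rfloor\le l$, and (18) applies with $a=m-i$ and $b=l-i'$.

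In a product of three or more factors the total order is at most $m-1$. After a factor of highest order is removed, the rest have total order $i'\le m-2\le l$. By (19) their product is bounded in $W^{l-i',p}$, and (18) applies as before. This proves (20).

**An elliptic estimate.** Single out one index $b$ of a tensor $T$, and form its curl and divergence on that index. Two integrations by parts give

$$
\int_S|\nabla T|^2=\int_S\big(\tfrac12|\nabla_aT_b-\nabla_bT_a|^2+|\nabla^bT_b|^2+\mathrm{Rm}*T*T\big).
$$

By (18) the last term is at most a constant times $\|\mathrm{Rm}\|_{l-1,p}\|T\|_1\|T\|_0$. Absorbing $\|T\|_1$, we find

$$
\|T\|_1\lesssim\|\operatorname{curl}T\|_0+\|\operatorname{div}T\|_0+\|T\|_0. \tag{21}
$$

**A trace inequality.** Suppose $D_A\psi=f+\Psi_A*\psi$ for $u^A$ in an interval $J$, with the other null co-ordinate fixed. Then for $0\le j\le l$ and $t,t_0\in J$,

$$
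\|\psi(t)\|_{j,p}\le Ce^{C\int_J\|\Psi_A\|_{l,p}}\Big(\|\psi(t_0)\|_{j,p}+|J|^{1/6}\|\psi\|_{L^2(J;H^{j+1})}^{1/3}\|f\|_{L^2(J;H^j)}^{2/3}\Big). \tag{22}
$$

Here $C$ is *independent of $Z_l$*.

To prove this, let $y^p=\sum_{i\le j}\int_S|\nabla^i\psi|^p$. By (8) and (19),

$$
|\partial_Ay^p|\le C\|\Psi_A\|_{l,p}\,y^p+C\sum_{i\le j}\|\nabla^i\psi\|_{L^{2p-2}}^{p-1}\|f\|_j .
$$

For our value of $p$, the Gagliardo–Nirenberg inequality reads

$$
\|T\|_{L^{2p-2}}^{p-1}\le C\|T\|_1^{1/2}\|T\|_{L^p}^{p-3/2}.
$$

Therefore

$$
|\partial_Ay^{3/2}|\le C\|\Psi_A\|_{l,p}\,y^{3/2}+C\|\psi\|_{j+1}^{1/2}\|f\|_j .
$$

The Gronwall and Hölder inequalities now give (22).

## 6. Energy estimate

**Proposition.** *Under the assumptions of Sec. 5, $\mathcal E_m\lesssim\mathcal N_m$ for $2\le m\le l+2$.*

No smallness is needed. Let $\mathcal G(u,v)$ be the supremum of $\mathcal E_m$ over $[0,u]\times[0,v]$, and put

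$$
\mathcal J(u,v)=\mathcal N_m+\int_0^u(1+\alpha_0^2)\,\mathcal G(u',v)\,du'+\int_0^v(1+\alpha_1^2)\,\mathcal G(u,v')\,dv' .
$$

The first three steps show that $\mathcal G\lesssim\mathcal J$.

**(a) Reduction to the variables of Sec. 4.** Set

$$
x_A^2=\|B_A\|_{m-1}^2+\|\rho_A\|_{m-2}^2+\|\Psi_A\|_{m-1}^2,\qquad w^2=\|F_0\|_{m-1}^2+\|\mathrm{Rm}\|_{m-1}^2 .
$$

Clearly $x_A\lesssim X_A$ and $w\lesssim W$.

For the converse, apply (21) to $\nabla^{m-1}K_A$, $\nabla^{m-1}\eta_A$ and $\nabla^{m-2}d\kappa_A$. The curls of $K_A$, $\eta_A$, $d\kappa_A$ are $B_A$, $F_A$, $0$. Their divergences are

$$
h_A+d\tau_A,\qquad \mu_A+\tfrac12R,\qquad \rho_A+2\operatorname{div}h_A .
$$

Commuting derivatives produces terms $\Phi_i*\nabla^{i'}\Psi_A$ and $\Phi_i*\Phi_{i'}$ with $i+i'=m-1$. The argument for (20), one order lower, bounds these by $x_A+\alpha_AY$ and by $Y$ respectively. Thus

$$
X_A\lesssim x_A+(1+\alpha_A)Y,\qquad W\lesssim w+Y. \tag{23}
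$$

**(b) Fluxes.** For $j\le m-1$, the tensors $B=\nabla^jB_A$, $F=\nabla^jF_A$ and $\mathcal R=\nabla^j\mathrm{Rm}$ satisfy (13)–(15) with errors $P_j$ and $Q_j$. Suppressing the $j$ additional contracted indices, we obtain

$$
D_{A'}\big(e^{-\lambda}|B|^2\big)+D_A\big(\tfrac12|F|^2+\tfrac14|\mathcal R|^2\big)=\nabla_c(B^{abc}F_{ab})-\nabla^d(B^{abc}\mathcal R_{dcab})+\mathrm{Err}, \tag{24}
$$

$$
|\mathrm{Err}|\lesssim|B||P_j|+(|F|+|\mathcal R|)|Q_j|+\alpha_{A'}|B|^2+\alpha_A(|F|^2+|\mathcal R|^2).
$$

By (20) and the inequality $X_A\alpha_AX_{A'}\le X_A^2+\alpha_A^2X_{A'}^2$, we have $\int_S|\mathrm{Err}|\lesssim H$, where

$$
H=(1+\alpha_1^2)(X_0^2+W^2)+(1+\alpha_0^2)(X_1^2+W^2).
$$

Similarly, (12), (17) and (20) give

$$
\big|\partial_{A'}\big(\|\rho_A\|_{m-2}^2+\|\Psi_A\|_{m-1}^2\big)\big|\lesssim H.
$$

The coefficient $\alpha_1$ depends only on $v$, and $\alpha_0$ only on $u$. We therefore integrate the first term of $H$ in $u$ first, and the second in $v$ first. This gives $\iint H\lesssim\mathcal J$. Integrating (24) and the last inequality over $[0,u]\times[0,v]$, for both values of $A$, yields

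$$
\int_0^u(x_0^2+w^2)\,du'+\int_0^v(x_1^2+w^2)\,dv'\lesssim\mathcal J .
$$

By (23), both integrals in (9) are $\lesssim\mathcal J$.

**(c) The term $Y$.** Transport $\tau_A$ and $\mu_A$ along $\ell_A$ by (2) and (16). Transport $\eta$ and $\mathrm{Rm}$ along $\ell_0$ by (12). By the product estimates, each summand $z^2$ of $Y^2$ satisfies, in its own direction,

$$
|\partial_Az^2|\lesssim Y(1+\alpha_A)(X_A+W)\lesssim X_A^2+W^2+(1+\alpha_A^2)Y^2 .
$$

Together with (b), this gives $Y^2\lesssim\mathcal J$. Since $\mathcal J$ is non-decreasing in each variable, $\mathcal G\le C\mathcal J$.

**(d) Gronwall's argument.** Put

$$
\beta(u,v)=\int_0^u(1+\alpha_0^2)+\int_0^v(1+\alpha_1^2),\qquad M=\sup e^{-4C\beta}\mathcal G .
$$

Then $\mathcal G\le C\mathcal J$ implies $M\le C\mathcal N_m+\tfrac14M+\tfrac14M$. Since $\beta$ is bounded in terms of $I$ and $Z_l$, the proposition follows.

## 7. Existence in a uniform slab

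We now prove Theorem 1. We rely on one published result, the neighbourhood theorem ([6], Theorem 1.1; see also [5], Theorem A.1). It states that, in any dimension, smooth vacuum data on two transversally intersecting lightlike hypersurfaces have a smooth development containing a future neighbourhood of both.

Extend the data slightly beyond their endpoints and apply this theorem. The lightlike hypersurfaces issuing from the initial sections depend smoothly on those sections. By compactness, the development takes the form (1) on $[0,I]\times[0,v_*]\times S$ for some $v_*>0$. Our task is to bound $v_*$ from below in terms of $N$.

**Control of $Z_{k-1}$.** Take $m=k$ and $l=k-1$. Suppose that on a slab with $v_*\le\varepsilon$ we have

$$
Z_{k-1}\le Z,\qquad\text{where } Z\sqrt\varepsilon\le1. \tag{25}
$$

Then $\int\alpha_1\,dv\le1$. Integrating $D_1\lambda=\kappa_1$ gives $|\lambda|\le N+1$. Integrating $D_1g=2K_1$ along the flow of $\ell_1$ gives the bi-Lipschitz hypothesis of Sec. 5, with $\Lambda$ depending only on $N$.

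Write $C_N$ for constants independent of $Z$, and $C_Z$ for those that may depend on it. The proposition gives $\mathcal E_k\le C_Z$. We now apply (22) to the equations (12), in the following order.

(i) *On $\Sigma^1$.* There is a section of $\Sigma^1$ with $W^2\le N/I$. Starting from it, (22) bounds $\|\eta\|_{k-1,p}+\|\mathrm{Rm}\|_{k-2,p}$ by $C_N$ on all of $\Sigma^1$.

(ii) *$\eta$ and $\mathrm{Rm}$, along $\ell_1$.* The exponential factor in (22) is at most $C_N$, and the sources are bounded by $X_1$. Hence

$$
\|\eta\|_{k-1,p}+\|\mathrm{Rm}\|_{k-2,p}\le C_N+C_Z\varepsilon^{1/6}.
$$

(iii) *$\Psi_0$, along $\ell_1$.* The source $f=e^\lambda(\Phi_1+\eta*\eta)$ obeys $\|f\|_{k-1}\le C_ZW$. Hence

$$
\alpha_0(u)\le C_NX_0(u,0)+C_Z\varepsilon^{1/6}\|X_0\|_{L^2_v}^{1/3}\|W\|_{L^2_v}^{2/3}.
$$

Hölder's inequality in $u$ gives $\|\alpha_0\|_{L^2}\le C_N+C_Z\varepsilon^{1/6}$.

(iv) *$\Psi_1$, along $\ell_0$.* Once $C_Z\varepsilon^{1/6}\le1$, step (iii) bounds the exponential factor by $C_N$. Therefore

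$$
\|\alpha_1\|_{L^2}\le C_N+C_Z\|X_1\|_{L^2_{u,v}}^{1/3}\|W\|_{L^2_{u,v}}^{2/3}\le C_N+C_Z\varepsilon^{1/3}.
$$

The last step uses $\iint W^2\le\varepsilon\sup\mathcal E_k$.

Thus (25) implies $Z_{k-1}\le C_1$, with $C_1$ independent of $Z$, provided $\varepsilon$ is small in terms of $N$ and $Z$. Enlarge $C_1$ so that it also bounds $Z_{k-1}$ at $v_*=0$. Choose $Z=2C_1$, and then fix $\varepsilon$.

Since $Z_{k-1}$ is continuous in $v_*$, (25) holds on every slab of smooth existence with $v_*\le\varepsilon$. The bounds of Theorem 1 hold there too.

**Higher derivatives.** All bounds in this step may depend on higher norms of the data, but they are uniform in $v_*\le\varepsilon$.

If $Z_l$ is bounded, the proposition bounds $\mathcal E_{l+2}$. At that order $\|\Psi_A\|_{l+1,p}\lesssim X_A$, so the exponential factors in (22), with $l+1$ in place of $l$, are bounded. Steps (ii)–(iv) then bound $Z_{l+1}$, with no need for smallness.

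By induction, all angular derivatives of $\lambda$, $\eta$ and $\mathrm{Rm}$ are bounded. The same is true of $\Psi_A$, by Gronwall's inequality in the last equation of (12).

For derivatives containing $j$ operators $D$, we use induction on $j$. Commutators involve fewer such operators, by (7) and (8). There are three cases, taken in order.

- On $\lambda$, $\eta$ or $\mathrm{Rm}$, one $D$ is eliminated by $D_A\lambda=\kappa_A$ or by (12).
- On $\Psi_A$, if the string contains $D_{A'}$, commute it inwards and use (12).
- The remaining derivatives $D_A^j\Psi_A$ satisfy $D_{A'}D_A^j\Psi_A=\Psi_{A'}*D_A^j\Psi_A+f$, where $f$ and its angular derivatives are already bounded. This is a linear transport equation with smooth initial values.

Integrating $\partial_ug=2K_0$, $\partial_us=\omega$ and (7) converts these bounds into bounds on all co-ordinate derivatives of the metric.

**Continuation.** A solution on $0\le v<v_*\le\varepsilon$ therefore extends smoothly to $v=v_*$. If $v_*<\varepsilon$, apply the neighbourhood theorem to $\{v=v_*\}$ and the remainder of $\Sigma^0$. The old and new solutions join smoothly, since their transverse derivatives on $v=v_*$ solve the same transport equations in $u$ with the same initial values.

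The solution thus reaches $v=\varepsilon$. Uniqueness follows from Sec. 8 with $\bar{\mathcal N}=0$. This proves Theorem 1.

## 8. Comparison of two solutions. Rough data

We first compare the norms. By $\partial_ug=2K_0$, the metrics $g$ and $\hat g$ are uniformly equivalent on the slab. Let $\Theta=\Gamma(g)-\Gamma(\hat g)$. Equations (7) and (8) give, with $X_0$ and $W$ at order $k$,

$$
\partial_u(\|\Theta\|_{k-1}+\|s\|_k)\lesssim X_0(1+\|\Theta\|_{k-1}+\|s\|_k)+W .
$$

A similar inequality holds for $\Theta$ along $\Sigma^0$. Hence $g$, $s$ and $\lambda$ are uniformly bounded in $H^k(\hat g)$. The norms $H^j$ ($j\le k$) and $W^{j,p}$ ($j\le k-1$) defined by $g$ and by $\hat g$ are therefore equivalent.

Let a circle mark the second solution, so that $\delta T=T-\mathring T$. We use the operators of the first solution. The coefficient $\alpha_A$, with $l=k-1$, now denotes the sum for both solutions. We have

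$$
D_0\delta T=\delta(D_0T),\qquad D_1\delta T=\delta(D_1T)+\mathcal L_{\delta s}\mathring T,\qquad \delta\Gamma=\mathring g^{-1}*\nabla\delta g . \tag{26}
$$

Also $\|\delta\lambda\|_1+\|\delta\tau_A\|_1\lesssim\bar Y$.

By (26), the differences $\delta B_A$, $\delta F_A$, $\delta\mathrm{Rm}$ satisfy (13)–(15) with two kinds of error.

**Ordinary errors.** These are $\delta P_0$ and $\delta Q_0$, which do not involve $\kappa_A$. Apart from factors estimated in $L^\infty$, each term has one of two forms. It is either an $L^2$ difference times $K$ or $\eta$, or an $H^1$ difference times $\nabla K$, $\nabla\eta$ or $\mathrm{Rm}$. Using (18) with $(a,b)=(0,k-1)$ or $(1,k-2)$, we get

$$
\begin{aligned}
\|\delta P_0\|_0+\|D_{A'}\delta\Psi_A\|_0&\lesssim\bar W+\alpha_0\bar X_1+\alpha_1\bar X_0+(1+\alpha_0)(1+\alpha_1)\bar Y,\\
\|\delta Q_0\|_0&\lesssim\bar X_A+\alpha_A(\bar W+\bar Y).
\end{aligned} \tag{27}
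$$

The bound for $D_{A'}\delta\Psi_A$ comes from (4), (5) and (26) in the same way.

**Borderline errors.** These arise from the principal coefficients and from $\mathcal L_{\delta s}$. Up to bounded factors they have the form $f*\nabla T$ or $\nabla f*T$. Here $f$ is one of $\delta g,\delta s,\delta\lambda$, and $T$ is one of $\mathring B_A,\mathring F_A,\mathring{\mathrm{Rm}}$. For any $r\ge2$, with $\nu=r^{1-1/n}$, we claim

$$
\|f*\nabla T\|_0+\|\nabla f*T\|_0\lesssim\nu\,(\|f\|_1+e^{-r})\,\|T\|_{k-1}, \tag{28}
$$

with a constant independent of $r$.

Recall that $H^{k-1}\subset W^{1,n}$ and $\|f\|_2\lesssim1$. Trudinger's inequality [14] gives $\|T\|_{L^{nr}}\lesssim\nu\|T\|_{1,n}$. By interpolation,

$$
\|\nabla f\|_{L^{2nr/(nr-2)}}\lesssim\|f\|_1^{1-1/r}\|f\|_2^{1/r}\lesssim\|f\|_1+e^{-r}.
$$

This deals with $\nabla f*T$. For $f*\nabla T$ with $n\ge3$, use $H^1\subset L^{2n/(n-2)}$ and $\nabla T\in L^n$. For $n=2$, use the Brezis–Gallouet bound [14]

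$$
\|f\|_{L^\infty}\lesssim r^{1/2}\|f\|_1+e^{-r}\|f\|_2,
$$

which is obtained by splitting $f$ at frequency $e^r$. This proves (28).

**Proof of Theorem 2.** We follow steps (a)–(d) of Sec. 6. Let $\bar{\mathcal G}$ and $\bar H$ be $\mathcal G$ and $H$ formed from the barred quantities.

Applying (21) to $\delta K_A$ and $\delta\eta_A$ gives

$$
\bar X_A\lesssim\|\delta B_A\|_0+\|\delta\Psi_A\|_0+(1+\alpha_A)\bar Y,\qquad \bar W\lesssim\|\delta F_0\|_0+\|\delta\mathrm{Rm}\|_0+\bar Y .
$$

Next use (24) with $B=\delta B_A$, $F=\delta F_A$, $\mathcal R=\delta\mathrm{Rm}$, and add the transport inequality for $\|\delta\Psi_A\|_0^2$. By (27) and (28), the errors integrated over $S$ are bounded by a constant times

$$
\bar H+(1+\alpha_0^2+\alpha_1^2)\bar Y^2+\nu\sum_A(\bar X_A+\bar W)(\mathring X_A+\mathring W)(\bar Y+e^{-r}).
$$

Integrate the last term first in $u^A$. The Cauchy–Schwarz inequality and Theorem 1 bound the result by a constant times $\nu(\bar{\mathcal G}+e^{-2r})$.

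For $\bar Y$, transport $\delta g$, $\delta s$, $\delta\lambda$ along $\ell_0$, using the definitions of $K_0$, $\omega$, $\kappa_0$. Transport the remaining terms along $\ell_A$, using (3), (16), and (2) in the form

$$
D_A(e^{-\lambda}\tau_A)=-e^{-\lambda}|K_A|^2 .
$$

This form avoids derivatives of $\delta\kappa_A$. The only borderline terms are $\delta s\cdot\nabla\mathring\mu_1$ and $\nabla\big(\delta s\cdot\nabla(e^{-\mathring\lambda}\mathring\tau_1)\big)$. For these, (28) applies with $\|T\|_{k-1}\lesssim1$. Each summand $z^2$ of $\bar Y^2$ thus obeys, in its own direction,

$$
|\partial_Az^2|\lesssim\bar X_A^2+\bar W^2+(\nu+\alpha_A^2)\bar Y^2+\nu e^{-2r}.
$$

Combining the three estimates, we obtain

$$
\bar{\mathcal G}(u,v)\lesssim\bar{\mathcal N}+\nu e^{-2r}+\int_0^u(\nu+\alpha_0^2)\,\bar{\mathcal G}\,du'+\int_0^v(\nu+\alpha_1^2)\,\bar{\mathcal G}\,dv' .
$$

Step (d) gives $\bar{\mathcal G}\lesssim e^{C\nu}(\bar{\mathcal N}+e^{-2r})$.

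If $\bar{\mathcal N}=0$, let $r\to\infty$. Otherwise take $r=\max(2,\tfrac12\log\bar{\mathcal N}^{-1})$. Since $\nu/r\to0$ and $\bar{\mathcal N}\lesssim1$, Theorem 2 follows.

**Proof of the corollary.** Approximate the free data by smooth free data in the stated spaces. Equation (11) is linear, with a coefficient in $L^1([0,I];H^{k+2})$. Hence $\Omega$ and $\dot\Omega$ converge in $C([0,I];H^{k+2})$.

The linear equations (3) and (6) then give uniform convergence of $\eta$ in $H^{k+1}$ and of the transverse expansion in $H^k$. Thus the hypotheses of Theorem 2 hold uniformly, and $\bar{\mathcal N}\to0$ for pairs far out in the sequence.

By Theorem 2 and interpolation with the bounds of Theorem 1, the fields $g,s,\lambda$ converge uniformly and in $C(H^1(S))$. The fields $\Psi_A$ and $\eta$ converge in $L^2(H^1(S))$. The null derivatives of the metric are

$$
\partial_u(g,\lambda,s)=(2K_0,\kappa_0,\omega),\qquad \partial_v(g,\lambda)=(2K_1+\mathcal L_sg,\ \kappa_1+\mathcal L_s\lambda),
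$$

$$
\partial_vs=\int_0^u\big[e^\lambda(\nabla\Psi_1+\Psi_1*\eta)+\mathcal L_s\omega\big]\,du' .
$$

All of these converge in $L^2$, so the spacetime metrics converge in $C^0\cap H^1$. Their Christoffel symbols converge in $L^2$, and the equation $\partial\Gamma+\Gamma\Gamma=0$ passes to the limit. Interlacing two approximating sequences shows that the limit does not depend on the sequence.

## 9. Failure for $k\le n/2$

To prove Theorem 3, let $S$ be a flat torus and let $\varphi$ be a small smooth function on it. On both initial hypersurfaces take

$$
g=\hat g,\qquad e^\lambda=1+\varphi,
$$

and on $S_0$ take $\omega=\nabla\varphi$. Equation (2) holds trivially. Equation (3) gives $\eta_0=d\lambda$ and $\eta_1=0$ on both hypersurfaces. Equation (6) gives $\tau_1=0$ and

$$
\tau_0=v\,\Delta\varphi\quad\text{on }\Sigma^0 .
$$

Put $k_0=\lfloor n/2\rfloor$. Since $H^{k_0}\not\subset L^\infty$, there are smooth functions $f_j$ of mean zero with $\|f_j\|_{k_0}\to0$ and $\min f_j\to-\infty$. Let $\varphi_j=\Delta^{-1}f_j$. Then $\varphi_j\to0$ in the algebra $H^{k_0+2}$. Hence $\lambda\to0$ uniformly and $\mathcal N_k\to0$ for all $k\le k_0$.

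Suppose these data had smooth developments on a fixed slab, with $|\lambda|\le N+1$. By (2) and $|K_0|^2\ge\tau_0^2/n$, the function $t=e^{-\lambda}\tau_0$ would satisfy

$$
\partial_ut\le-\frac{e^{-N-1}}{n}\,t^2 .
$$

On the section $u=0$, $v=\varepsilon$, the minimum of $t$ tends to $-\infty$ with $j$. Along the corresponding generator, $t$ must blow up no later than $u=ne^{N+1}/|\min t|$. This tends to zero, a contradiction.

These data are those of the flat metric $-2\,dU\,dV+\hat g$, with $U=0$ sliced by $V=v(1+\varphi)$. What breaks down is therefore the double-null foliation, through caustics. Theorem 3 does not assert the formation of a curvature singularity.

## 10. Concluding remarks

The formal construction of BDIM becomes an existence and stability theorem, in any dimension, once their equations are differentiated along the sections and combined as in (13)–(17). In even dimensions, Theorems 1 and 3 determine exactly which integer orders of the energy (9) control the foliation.

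The order $k=(n+1)/2$ in odd dimensions is not settled here, nor are fractional orders. We also do not claim that the two extra derivatives asked of the free data in the corollary are necessary. They are used only to bound $\mathcal N_k$ in the affine gauge.

## Appendix. Curvature components for general $n$

Let $e_a=\partial/\partial\theta^a$, and let $\boldsymbol\nabla$ and $\mathbf R$ be the spacetime connection and curvature. We have $\ell_A=-e^\lambda\boldsymbol\nabla u^{A'}$, $\ell_0\cdot\ell_1=-e^\lambda$ and $[\ell_1,\ell_0]=\omega^ae_a$. These imply

$$
\boldsymbol\nabla_{\ell_A}\ell_A=\kappa_A\ell_A,\qquad \boldsymbol\nabla_{\ell_{A'}}\ell_A=e^\lambda\eta_A^ae_a,\qquad \boldsymbol\nabla_{e_a}\ell_A=K_{Aa}{}^be_b+\eta_{A'a}\ell_A .
$$

Differentiating once more gives

$$
\begin{aligned}
e_b\cdot\mathbf R(\ell_A,e_a)\ell_A&=D_AK_{Aab}-K_{Aa}{}^cK_{Abc}-\kappa_AK_{Aab},\\
e_b\cdot\mathbf R(\ell_{A'},e_a)\ell_A&=D_{A'}K_{Aab}-K_{Aa}{}^cK_{A'bc}-e^\lambda(\nabla_a\eta_{Ab}+\eta_{Aa}\eta_{Ab}),\\
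e_c\cdot\mathbf R(e_a,e_b)\ell_A&=B_{Aabc}+\eta_{A'b}K_{Aac}-\eta_{A'a}K_{Abc},\\
\ell_{A'}\cdot\mathbf R(\ell_A,e_a)\ell_A&=e^\lambda(D_A\eta_{Aa}-K_{Aa}{}^b\eta_{A'b}),\\
\ell_{A'}\cdot\mathbf R(\ell_{A'},\ell_A)\ell_A&=-e^\lambda D_{A'}\kappa_A+e^{2\lambda}(2\eta_0\cdot\eta_1-|\eta_{A'}|^2).
\end{aligned}
$$

The second fundamental form of a section is $e^{-\lambda}(K_0\ell_1+K_1\ell_0)$. The traced Gauss equation is therefore

$$
g^{cd}\,e_d\cdot\mathbf R(e_c,e_a)e_b=R_{ab}+e^{-\lambda}\big(\tau_0K_{1ab}+\tau_1K_{0ab}-2K_{0(a}{}^cK_{1b)c}\big).
$$

Now contract with the inverse metric $g^{ab}e_a\otimes e_b-e^{-\lambda}(\ell_0\otimes\ell_1+\ell_1\otimes\ell_0)$. The vanishing of the Ricci components $(\ell_A,\ell_A)$, $(\ell_A,e_a)$ and $(e_a,e_b)$ gives (2), (3) and (4). The component $(\ell_0,\ell_1)$, combined with the trace of (4), gives (5).
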